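\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{thm}{Theorem 0}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}

\title[Canonical stability index for large volume]{A short proof of the reduction of the canonical stability index for varieties of large volume}
\author{Claude}
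\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Jiang on pluricanonical maps of $n$-folds of large volume, in the optimal form due to Chen and Liu. The same argument covers varieties of large geometric genus. The main inputs are resolution of singularities, Nadel vanishing and the existence of the canonical stability indices.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a variety of general type is which of its pluricanonical maps $\varphi_{m,X}$ are birational. Hacon--McKernan \cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Tsu} proved that, for each $n>0$, there is a least positive integer $r_n$ such that $\varphi_{m,X}$ is birational whenever $X$ is a smooth projective $n$-fold of general type and $m\geq r_n$. This is the \emph{$n$-th canonical stability index}. Let $r_n^+$ be the corresponding number for $n$-folds with $p_g>0$, and let $v_n>0$ be the infimum of the canonical volumes of $n$-folds of general type.

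Results of Bombieri \cite{Bom} on surfaces, and of Chen \cite{Ch} and Todorov \cite{Tod} on $3$-folds, led McKernan to ask whether $r_{n-1}$ can replace $r_n$ when the invariants of $X$ are large. The main theorem of Chen and Jiang is the following.

\begin{thm}[{\cite[Theorem 1.3]{CJ}}]
Let $n>3$. If the volume of a smooth projective $n$-fold $X$ exceeds a constant depending only on $n$, then $\varphi_{m,X}$ is birational for
$$m\geq \max\Big\{r_{n-1},\ \Big\lfloor 2\prod_{j=2}^{n-1}\Big(1+(n-j)\sqrt[n-j]{2/v_{n-j}}\Big)\Big\rfloor\Big\}.$$
\end{thm}

The first term of the maximum cannot be lowered.

\begin{exam}[{cf. \cite[Example 1.1]{CJ}}]\label{product}
If $\varphi_{m,Y}$ is not birational, then neither is $\varphi_{m,Y\times \Gamma}$ for a curve $\Gamma$ of any genus $g\geq 2$. The volume of the product grows with $g$. Such products also show that the sequences $r_n$ and $r_n^+$, which start from $r_1=r_1^+=3$, are non-decreasing.
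\end{exam}

We give a new proof of the following three theorems. The first is the extension theorem \cite[Theorem 1.2]{CJ}.

\begin{theo}\label{curve}
For every birationally bounded set $\mathfrak X$ of varieties there is a constant $c(\mathfrak X)>0$ with the following property. Let $f:X\to T$ be a fibration of a smooth projective variety of dimension $n\geq 2$ over a smooth curve, with general fibers birational to members of $\mathfrak X$. If $\vol(X)>c(\mathfrak X)$ and $m\geq 2$, then
\begin{equation}\label{res}
H^0(X,mK_X)\longrightarrow H^0(F_1,mK_{F_1})\oplus H^0(F_2,mK_{F_2})
\end{equation}
is surjective for any two distinct general fibers $F_1$, $F_2$.
\end{theo}

\begin{theo}\label{main}
For each $n\geq 2$ there is a constant $K(n)>0$ such that $\varphi_{m,X}$ is birational whenever $X$ is a smooth projective $n$-fold with $\vol(X)>K(n)$ and $m\geq r_{n-1}$.
\end{theo}

\begin{theo}\label{genus}
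For each $n\geq 2$ there is a constant $L(n)>0$ such that $\varphi_{m,X}$ is birational whenever $X$ is a smooth projective $n$-fold of general type with $p_g(X)>L(n)$ and $m\geq r^+_{n-1}$.
\end{theo}

Theorem \ref{main} contains Theorem 0 and \cite[Theorem 1.4]{CJ}, and Theorem \ref{genus} contains \cite[Theorem 1.5]{CJ}. In arbitrary dimension both were conjectured in \cite[Section 6]{CJ} and are due to Chen and Liu \cite{CL}, after partial results of Lacini \cite{Lac}. Our contribution is the proof.

The proof of Theorem 0 in \cite{CJ} refines Takayama's induction on log canonical centers and analyzes covering families of such centers. Its extension theorem rests on finite generation of canonical rings, invariance of plurigenera and Kawamata's extension theorem. Chen and Liu prove an extension theorem over any base by means of Nakayama's Zariski decomposition, adjunction for klt-trivial fibrations, a boundedness theorem of Birkar and the Hacon--McKernan extension theorem. They combine it with \cite[Theorem 6.8]{CJ}, whose proof was repaired by Wang \cite{Wang} using Lacini's method of cutting down centers.

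None of these results is used here. Besides standard facts of algebraic geometry, we need resolution of singularities, the four properties of multiplier ideals in Subsection \ref{mi}, and the existence of $r_n$, which we use in dimension $n$ as well as in lower dimensions. We consider the pluricanonical forms vanishing to high order at a general point. For a suitable order, components of their base loci are the fibers of a fibration. Two observations then shorten the argument.
\begin{itemize}
\item[(1)] A count of jets bounds the degree of these fibers (Lemma \ref{degree}). So they never have to be cut down, and no form of subadjunction is needed.
\item[(2)] To extend forms from a fiber $F$, we apply boundedness to the fibers \emph{near} $F$, rather than to $F$. On a suitable model, a small multiple of a linear system is then klt along all these fibers, however singular it is along $F$. Hence $F$ is a connected component of the non-klt locus, and Nadel vanishing applies in any codimension (Lemma \ref{lift}).
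\end{itemize}

The other ideas are borrowed, although we include their proofs. Lemma \ref{diff} is the differentiation lemma of Ein, K\"uchle and Lazarsfeld \cite{EKL}. Its use for constructing fibrations goes back to Nakamaye \cite{Nak} and Hwang--Keum \cite{HK}. The closest earlier work is \cite[Section 3]{Lac}, where the fibration of Lemma \ref{fib} and a two-point property like Definition \ref{weight} already appear. Lemma \ref{degree} is in the spirit of the jet counts of Nakamaye and of Ambro--Ito \cite{AI}. The use of uniform multiplicity bounds in bounded families comes from \cite[Section 3]{CJ}, and passing to a model with bounded fibers is also a step in \cite{CL}. The induction in the proof of Theorem \ref{ext} is that of Siu \cite{Siu}, arranged as in P\u{a}un \cite{Pau}.

Section 3 contains the extension theorem and the proof of Theorem \ref{curve}. In Section 4 we construct the fibration and prove Theorem \ref{main}. Theorem \ref{genus} is deduced in Section 5, and Section 6 records the limits of the method.

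\section{Preliminaries and notation}

\subsection{Convention}
We work over $\bC$. A \emph{rational fibration} is a dominant rational map of projective varieties whose general fibers are irreducible; they may be points. Its general fibers are regarded as closed subvarieties. It is a \emph{fibration} if it is a morphism. ``General'' always refers to a dense Zariski open set, which in \eqref{res} may depend on $m$. A set of varieties is \emph{birationally bounded} if its members are birational to fibers of a fixed projective morphism over a base of finite type.

A general fiber $F$ of a fibration of a smooth variety $X$ satisfies $K_X|_F\sim K_F$. Hence $F$ is of general type if $X$ is, and $p_g(F)>0$ if $p_g(X)>0$.

We write $\mult_p$ for the multiplicity of a section, ideal or divisor at a point $p$, and $\mult_F$ for its value at a general point of a subvariety $F$. On a smooth $n$-fold, the inequality $\mult_p s>i$ imposes at most $\binom{i+n}{n}$ linear conditions on $s$. The common zero locus of a space $W$ of sections is $\Bs W$.

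\subsection{Multiplier ideals}\label{mi}
Let $X$ be a smooth projective variety. Let $\fra$, $\frb$ be the base ideals of nonzero spaces of sections of divisors $M$, $M'$. Let $\theta,c\geq 0$ be rational numbers and $E$ an effective $\bQ$-divisor. On a log resolution $\mu:X'\to X$, write $\fra\OO_{X'}=\OO_{X'}(-G)$ and $\frb\OO_{X'}=\OO_{X'}(-G')$, and set
$$\cJ=\cJ(\fra^\theta\frb^c;E)=\mu_*\OO_{X'}\big(K_{X'/X}-\lfloor\theta G+cG'+\mu^*E\rfloor\big).$$
We use the following standard properties.
\begin{itemize}
\item[(J1)] If $c\mult_p\frb+\mult_pE<1$, then $\cJ(\frb^c;E)$ is trivial at $p$.
\item[(J2)] If $F$ is a subvariety of codimension $e>0$, then $\mult_F\cJ\geq\lfloor c\mult_F\frb\rfloor-e+1$.
\item[(J3)] If $\frq$ is an ideal with $\frq^\ell\subseteq\fra$ on an open set, where $\ell\geq1$ and $\theta\ell\leq 1$, then $\frq\cdot\cJ(\frb^c;E)\subseteq\cJ$ on that set.
\item[(J4)] If $L$ is a divisor and $L-\theta M-cM'-E$ is ample, then $H^1(X,\OO_X(K_X+L)\otimes\cJ)=0$.
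\end{itemize}
Property (J1) is \cite[Proposition 9.5.13]{Laz}, applied to an element of $\frb$ of least multiplicity at $p$. One obtains (J2) by blowing up $F$, and (J3) from the definition. Property (J4) is Nadel vanishing \cite[Section 9.4]{Laz}. We use it in the following form.

\begin{lemm}\label{nadel}
In the situation of {\rm (J4)}, let $\Sigma\subset X$ be closed and let $\sigma$ be a section of $K_X+L$ on an open neighborhood $X^\circ$ of $\Sigma$. Assume that $\sigma\equiv0 \bmod \cJ$ on $X^\circ\setminus\Sigma$. Then there is $S\in H^0(X,K_X+L)$ with $S\equiv\sigma \bmod \cJ$ on $X^\circ$ and $S\equiv 0 \bmod \cJ$ on $X\setminus\Sigma$.
\end{lemm}

\begin{proof}
The classes of $\sigma$ on $X^\circ$ and of $0$ on $X\setminus \Sigma$ glue to a global section of $\OO_X(K_X+L)\otimes\OO_X/\cJ$. It lifts by (J4).
\end{proof}

\subsection{Models with bounded fibers}
We call a smooth projective variety $F$ \emph{$C$-bounded} if $\mult_ps\leq Ck$ for all $p\in F$, all $k\geq 1$ and all nonzero $s\in H^0(F,kK_F)$. With $d=\dim F$, this implies
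\begin{equation}\label{count}
h^0(F,kK_F)\leq\binom{Ck+d}{d}\quad\text{and}\quad\vol(F)\leq C^d .
\end{equation}
Here and below $C$ is a positive integer.

\begin{lemm}\label{model}
For positive integers $n$ and $\delta$ there is an integer $C=C(n,\delta)\geq1$ with the following property. Let $X\dashrightarrow T$ be a rational fibration of relative dimension $d\leq n$. Assume that its generic fiber is birational over $\bC(T)$ to a subvariety of degree at most $\delta$ of a projective space. Then $X$ has a smooth projective model on which the map to $T$ is a morphism with $C$-bounded general fibers.
\end{lemm}

\begin{proof}
We may assume $d>0$. After a general projection, the subvariety is a hypersurface of degree at most $\delta$ in $\bP^{d+1}_{\bC(T)}$. The integral hypersurfaces of degree at most $\delta$ in $\bP^{d+1}$ are parametrized by a scheme of finite type. By resolution of generic members and Noetherian induction, it is a finite union of locally closed subvarieties $P$, each carrying a smooth projective family $Y\to P$ that resolves the hypersurfaces fiber by fiber. Choose a relatively very ample divisor $H$ on each $Y$. For a fiber $F$ and $D\in|kK_F|$ we have
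$$\mult_pD\leq (D\cdot H^{d-1})=k\,(K_F\cdot H^{d-1}).$$
The number $(K_F\cdot H^{d-1})$ is constant on each $P$. Thus all these fibers are $C$-bounded for some $C$ depending only on $n$ and $\delta$.

Our hypersurface defines a morphism from a smooth dense open subset of $T$ to one of the $P$. Pull back $Y$ and take a smooth projective compactification mapping to $T$.
\end{proof}

\section{Nearby fibers and the extension of pluricanonical forms}

\begin{defi}\label{weight}
Let $X$ be smooth and projective, and let $\lambda>0$. A rational fibration $X\dashrightarrow T$ \emph{has weight $\lambda$} if there is a dense open set $T^\circ\subseteq T$ with the following property. For any fibers $F_1$, $F_2$ over $T^\circ$, possibly equal, there are $k\geq1$ and a nonzero subspace $W\subseteq H^0(X,kK_X)$ such that
\begin{itemize}
\item[(i)] every member of $W$ has multiplicity at least $\lambda k$ along $F_1$ and $F_2$;
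\item[(ii)] at least one of $F_1$, $F_2$ is an irreducible component of $\Bs W$.
\end{itemize}
\end{defi}

This property does not depend on the smooth projective model of $X$. Indeed, two models have the same pluricanonical forms and share a dense open set, and (i) and (ii) only involve general points of general fibers.

\begin{theo}\label{ext}
Let $X$ be a smooth projective $n$-fold of general type. Let $f:X\to T$ be a fibration of weight $2nC$ whose general fibers are $C$-bounded. Then, for each $m\geq2$, the map \eqref{res} is surjective for any two distinct general fibers.
\end{theo}

Put $\epsilon=1/(2C)\leq 1/2$. Shrink $T^\circ$ so that it is smooth and $f$ is smooth over it, with irreducible $C$-bounded fibers $F_t$.

\begin{lemm}\label{lift}
Let $L$, $M$ be divisors on $X$, and let $\fra\neq0$ be the base ideal of $|M|$. Let $E$ be an effective $\bQ$-divisor of multiplicity less than $1/2$ at every point. Let $\ell\geq1$ be an integer and $\theta\in[0,1/\ell]$ a rational number. Assume that
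$$L-\epsilon K_X-\theta M-E\quad\text{is ample,}$$
and that $\frq$ is an ideal with $\frq^\ell\subseteq\fra$ over an open set $T'\subseteq T^\circ$.

Let $F_1$, $F_2$ be fibers over $T'$, numbered so that {\rm (ii)} holds for $F_1$. Then, for every section $\sigma$ of $\frq\otimes\OO_X(K_X+L)$ on $f^{-1}(T')$, there is $S\in H^0(X,K_X+L)$ with $S|_{F_1}=\sigma|_{F_1}$ and, if $F_2\neq F_1$, with $S|_{F_2}=0$.
\end{lemm}

\begin{proof}
Take $k$ and $W$ as in Definition \ref{weight}. Let $\frb$ be the base ideal of $W$ and put $\cJ=\cJ(\fra^\theta\frb^{\epsilon/k};E)$. By (i) we have $(\epsilon/k)\mult_{F_i}\frb\geq n$, so $\cJ$ vanishes on $F_1$ and $F_2$ by (J2).

The set $\{t\in T' : F_t\subseteq\Bs W\}$ is closed, because $f$ is open over $T'$. The point $t_1=f(F_1)$ is isolated in it. Otherwise the set would contain an irreducible curve through $t_1$, whose preimage is an irreducible subset of $\Bs W$ strictly containing $F_1$, contrary to (ii).

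Hence, for $t\neq t_1$ in a neighborhood of $t_1$, some member of $W$ restricts to a nonzero section of $kK_{F_t}$. Since $F_t$ is $C$-bounded,
$$(\epsilon/k)\mult_p\frb\leq\epsilon C=1/2\quad\text{for every }p\in F_t.$$
By (J1) and (J3), $\frq\subseteq\cJ$ over this punctured neighborhood of $t_1$. Now apply Lemma \ref{nadel} with $\Sigma=F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Fix $m\geq2$. Write the image of $f^*f_*\OO_X(mK_X)\to\OO_X(mK_X)$ as $\frc\otimes\OO_X(mK_X)$. We may assume $\frc\neq0$, since otherwise the target of \eqref{res} is zero. Choose an ample divisor $A$ such that $|pK_X+A|$ is base point free for $0\leq p<m$. Let $\fra_N$ be the base ideal of $|NK_X+A|$.
\medskip

{\bf Step 1}. \emph{For each $N\geq1$, we have $\frc^{\lfloor N/m\rfloor}\subseteq\fra_N$ over a dense open subset of $T$.}

This is clear for $N=1$. Assume it for $N$, over an affine open set $T'\subseteq T^\circ$. We apply Lemma \ref{lift} with $F_1=F_2$ and
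$$L=M=NK_X+A,\quad\theta=1-\epsilon/N,\quad E=0,\quad \ell=1,\quad\frq=\frc^{\lfloor (N+1)/m\rfloor}.$$
This is allowed because $L-\epsilon K_X-\theta M=(\epsilon/N)A$. So a section $\sigma$ of $\frq\otimes\OO_X(K_X+L)$ on $f^{-1}(T')$ agrees on each fiber with some global section of $K_X+L$.

We may suppose $T'$ so small that $f_*\OO_X(K_X+L)$ is locally free and commutes with base change over $T'$, and that $H^0(X,K_X+L)$ generates a subbundle there. Then $\sigma$ takes all its values in this subbundle, so it is an $\OO(T')$-linear combination of global sections. In particular $\sigma$ is a section of $\fra_{N+1}\otimes\OO_X(K_X+L)$. Finally, these $\sigma$ generate $\frq\otimes\OO_X(K_X+L)$ over $T'$, by the definition of $\frc$ and the choice of $A$. Hence $\frq\subseteq\fra_{N+1}$ over $T'$.
\medskip

{\bf Step 2}. \emph{Removing $A$.}

Write $K_X\sim_\bQ\alpha A+E_0$ with $\alpha>0$ and $E_0$ effective. Choose a rational number $\eta\in(0,1/2]$ such that $E=\eta E_0$ has multiplicity less than $1/2$ everywhere. Put
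$$L=(m-1)K_X,\quad M=\ell mK_X+A,\quad\theta=\frac{m-1-\epsilon-\eta}{\ell m},\quad\frq=\frc.$$
Then $0\leq\theta\ell\leq1$, and $L-\epsilon K_X-\theta M-E\sim_\bQ(\eta\alpha-\theta)A$ is ample for large $\ell$. Fix such an $\ell$. By Step 1, $\frc^\ell\subseteq\fra_{\ell m}$ over a dense affine open set $T'\subseteq T^\circ$.

After shrinking $T'$, every $m$-canonical form on a fiber over $T'$ extends to $f^{-1}(T')$, by generic base change. The extension is a section of $\frc\otimes\OO_X(mK_X)$ by the definition of $\frc$. Lemma \ref{lift} for equal fibers now shows that restriction to any single fiber over $T'$ is surjective. For distinct fibers, suitably numbered, it shows that the image of \eqref{res} contains $H^0(F_1,mK_{F_1})\oplus0$. These two facts give the theorem.
\end{proof}

\subsection*{Proof of Theorem \ref{curve}}
We may assume $X$ is of general type. The members of $\mathfrak X$ have bounded dimension and are birational to projective varieties of bounded degree. By Lemma \ref{model} over a point and \eqref{count}, the volume of a general fiber $F$ is bounded in terms of $\mathfrak X$. The $r_{n-1}$-canonical map of the generic fiber is birational onto a variety of degree at most $r_{n-1}^{n-1}\vol(F)$. By Lemma \ref{model} again, we may assume that the general fibers are $C$-bounded, with $C$ depending only on $\mathfrak X$.

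Put $\lambda=2nC$. General fibers have trivial normal bundle, so subtracting them one at a time and using \eqref{count} gives
$$h^0\big(X,kK_X-\lambda k(F_1+F_2)\big)\geq h^0(X,kK_X)-2\lambda k\binom{Ck+n-1}{n-1}.$$
If $\vol(X)>4n^2C^n$, this is positive for large $k$. As the fibers are divisors, the span of one such section satisfies (i) and (ii). So $f$ has weight $\lambda$, and Theorem \ref{ext} applies. \qed

\section{Proof of Theorem \ref{main}}

Let $X$ be a smooth projective $n$-fold of general type, $n\geq 2$. Throughout this section,
\begin{equation}\label{k}
r=r_n,\qquad k=rq\ \text{ with $q\geq4n$ even},\qquad V=H^0(X,kK_X).
\end{equation}

\subsection{A fibration by base loci}
For $x\in X$ and an integer $i\geq0$, put
$$V_i(x)=\{s\in V:\mult_xs>i\}.$$
For large $i$ this space is zero for all $x$. So there is a dense open set $U\subseteq X$ over which, for every $i$, the spaces $V_i(x)$ form a subbundle $V_i$ of $V\otimes\OO_U$. The closed sets
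$$B_i=\{(x,y)\in U\times U:\ y\in\Bs V_i(x)\}$$
contain the diagonal and increase with $i$. They have finitely many irreducible components in all. After shrinking $U$, each of these components dominates the second factor.

\begin{lemm}\label{diff}
If $(x,y)\in B_i$, then $\mult_ys\geq\mult_xs-i$ for all $s\in V$. In particular, if $(x,y)$ and $(y,z)$ lie in $B_i$, then $(x,z)\in B_{2i}$.
\end{lemm}

\begin{proof}
We may assume that $s\neq0$ and $\mu=\mult_xs>i$. Extend $s$ to a section of $V_{\mu-1}$ near $x$. We view it as a family $\sigma(u,v)$, where $u$ is near $x$, $v\in X$ and $\sigma(u,\cdot)\in V$. It has multiplicity at least $\mu$ along the diagonal. So its derivatives in $u$ of order less than $\mu-i$ are sections of $V_i$, and they vanish on $B_i$.

Let $Z$ be a component of $B_i$ through $(x,y)$, and let $\nu=\mult_Z\sigma$. At a general point of $Z$, the leading term of $\sigma$ is a nonzero form of degree $\nu$ on the normal space of $Z$. The $u$-directions span this normal space, because $Z$ dominates the second factor. Hence some derivative in $u$ of order $\nu$ does not vanish on $Z$, and $\nu\geq\mu-i$. Therefore $\mult_ys\geq\mult_{(x,y)}\sigma\geq\mu-i$.
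\end{proof}

Let $n+d(i)$ be the largest dimension of a component of $B_i$ containing the diagonal. The function $d(i)$ is non-negative and non-decreasing, and $d(i)\leq n-1$ if $V_i\neq0$.

\begin{lemm}\label{fib}
Suppose that $j\geq2i$ and $d(i)=d(j)=d<n$. Then there is a rational fibration $X\dashrightarrow T$ of relative dimension $d$ whose fiber $F_x$ through a general point $x$ satisfies:
\begin{itemize}
\item[(a)] $F_x$ is an irreducible component of $\Bs V_j(x)$;
\item[(b)] $\mult_{F_x}s\geq\mult_xs-i$ for all $s\in V$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $Z$ be a component of $B_i$ of dimension $n+d$ containing the diagonal. Since $d(j)=d$, it is also a component of $B_j$. Write $Z_x\subseteq U$ for the fiber over $x$ of the first projection of $Z$.

Let $(x,y)\in Z$ be general. Then $x$ and $y$ are general in $U$, the fiber $Z_x$ is smooth of dimension $d$ at $y$, and $B_j$ coincides with $Z$ near $(x,y)$. Lemma \ref{diff} gives $\{x\}\times Z_y\subseteq B_{2i}\subseteq B_j$, so $Z_y\subseteq Z_x$ near $y$. But $Z_y$ contains $y$ and has dimension at least $d$ there. Hence $Z_y=Z_x$ near $y$.

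In particular the general fiber $Z_y$, which is reduced, is smooth at $y$. Thus the diagonal gives a smooth rational point of the generic fiber of $Z\to U$. An integral variety with a smooth rational point is geometrically integral. So the general fibers are irreducible, and $Z_y=Z_x$ for general $(x,y)\in Z$.

Let $F_x$ be the closure of $Z_x$ in $X$. Then $x\mapsto[F_x]$ is a rational map from $X$ to its Hilbert scheme; let $T$ be the closure of the image. For general $x$ this map is constant on a dense open subset of $F_x$. Conversely, $F_y=F_x$ implies $y\in F_x$. So its general fibers are the $F_x$. Property (a) holds because $B_j=Z$ near $(x,y)$ for general $y\in F_x$, and (b) is Lemma \ref{diff}.
\end{proof}

\subsection{The degree of the fibers}
The map $\varphi=\varphi_{r,X}$ is an embedding on a dense open set. So it is birational on the general fiber $F_x$. The next bound depends on $i/k$, but not on $j$.

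\begin{lemm}\label{degree}
In Lemma \ref{fib}, suppose that $i=\tau k$ for an integer $\tau\geq1$. Then, for general $x$, the degree $\delta$ of $\overline{\varphi(F_x)}$ is at most $(1+4r\tau)^n$.
\end{lemm}

\begin{proof}
Choose an effective $\bQ$-divisor $E$ with $K_X-E$ ample. Since $x$ is general, $F_x$ is not contained in the support of $E$. Let $F^\circ\subseteq F_x$ be a dense open set on which $\varphi$ is an embedding, and which misses $E$ and the other components of $\Bs V_j(x)$. General sections $h_1,\dots,h_d\in H^0(X,rK_X)$ cut out on $F^\circ$ a set $\Sigma$ of exactly $\delta$ points.

Let $\frb$ be the base ideal of the subspace of $V$ spanned by $V_j(x)$ and $h_1^q,\dots,h_d^q$. Each $p\in\Sigma$ is an isolated zero of $\frb$ by (a). Also $\mult_p\frb\geq q$ by (b), since $j-i\geq i\geq q$. Consider
$$\cJ=\cJ\big(\frb^{1/2};(k/2-1)E\big).$$
This ideal is trivial on a punctured neighborhood of each $p\in\Sigma$. By (J2) it is contained in $\frm_p^a$, where $a=q/2-n+1>q/4$. Moreover
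$$(k-1)K_X-\tfrac12kK_X-(k/2-1)E=(k/2-1)(K_X-E)$$
is ample. By Lemma \ref{nadel}, the map
$$V\longrightarrow\bigoplus_{p\in\Sigma}\OO_X(kK_X)\otimes\OO_X/\frm_p^a$$
is surjective. By (b), its kernel contains $V_{a+i-1}(x)$. Comparing dimensions, we get
$$\delta\binom{a-1+n}{n}\leq\binom{a+i-1+n}{n}.$$
Hence $\delta\leq(1+i/a)^n\leq(1+4r\tau)^n$.
\end{proof}

\subsection{The choice of constants}
Using the function of Lemma \ref{model}, define integers depending only on $n$ by
$$\tau_0=1,\qquad C_l=C\big(n,(1+4r\tau_l)^n\big),\qquad\tau_{l+1}=2\tau_l+6nC_l\qquad(0\leq l<n).$$

\begin{prop}\label{key}
Suppose that, for some $k$ as in \eqref{k}, we have $V_{\tau_nk}(x)\neq0$ for all $x\in X$. Then a smooth projective model of $X$ has a fibration of relative dimension at most $n-1$ for which \eqref{res} is surjective for each $m\geq2$ and any two distinct general fibers. Consequently, if $m\geq2$ and $\varphi_{m,F}$ is birational for the general fiber $F$, then $\varphi_{m,X}$ is birational.
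\end{prop}

\begin{proof}
The $n+1$ numbers $d(\tau_0k)\leq\dots\leq d(\tau_nk)$ lie in $\{0,\dots,n-1\}$. So $d(\tau_lk)=d(\tau_{l+1}k)$ for some $l$. Put
$$\lambda=2nC_l,\qquad i=\tau_lk,\qquad j=\tau_{l+1}k=2i+3\lambda k,$$
and let $f:X\dashrightarrow T$ be given by Lemma \ref{fib}.

We claim that $f$ has weight $\lambda$. Let $x$, $y$ be any points of a dense open subset of $U$ on which (a) and (b) hold. Put $b=i+2\lambda k$.
\medskip

{\bf Case 1}. $(y,x)\in B_b$. Take $W=V_j(y)$. Then $F_y$ is a component of $\Bs W$. The members of $W$ have multiplicity more than $j-i>\lambda k$ along $F_y$. By Lemma \ref{diff} they have multiplicity more than $j-b$ at $x$, hence more than $j-b-i=\lambda k$ along $F_x$.
\medskip

{\bf Case 2}. $(y,x)\notin B_b$. Choose $s\in V_b(y)$ with $s(x)\neq0$, and take $W=s\cdot V_j(x)\subseteq H^0(X,2kK_X)$. Then $F_x$ is a component of $\Bs W$. The members of $W$ have multiplicity more than $b-i=2\lambda k$ along $F_y$, and more than $j-i>2\lambda k$ along $F_x$.
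\medskip

This proves the claim. By Lemmas \ref{degree} and \ref{model}, we may replace $X$ by a model on which $f$ is a morphism with $C_l$-bounded general fibers. It still has weight $2nC_l$, so Theorem \ref{ext} gives the surjectivity of \eqref{res}.

Suppose now that $\varphi_{m,F}$ is birational for general $F$. By surjectivity, $\varphi_{m,X}$ restricts to $\varphi_{m,F}$ on $F$, so $(f,\varphi_{m,X})$ is birational onto its image. Surjectivity also shows that, on a dense open set, $\varphi_{m,X}$ separates any two points lying on different fibers. Hence $\varphi_{m,X}$ is birational.
\end{proof}

\subsection{End of the proof}
Put $K(n)=\tau_n^n$. If $\vol(X)>K(n)$, then $\dim V>\binom{\tau_nk+n}{n}$ for some large $k$ as in \eqref{k}. So Proposition \ref{key} applies. The general fiber $F$ is a point, or a variety of general type of dimension $d$ with $1\leq d\leq n-1$. In the second case $r_d\leq r_{n-1}$ by Example \ref{product}. In both cases $\varphi_{m,F}$ is birational for all $m\geq r_{n-1}\geq3$, and hence so is $\varphi_{m,X}$. This proves Theorem \ref{main}, and with it Theorem 0. \qed

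\section{Proof of Theorem \ref{genus}}

Put $L(n)=\binom{\tau_n+n}{n}$ and suppose that $p_g(X)>L(n)$. For each $x\in X$ there is a nonzero $s\in H^0(X,K_X)$ with $\mult_xs>\tau_n$. Then $s^k\in V_{\tau_nk}(x)$ for any $k$ as in \eqref{k}, so Proposition \ref{key} applies. The general fiber is a point, or a variety of general type with positive geometric genus and dimension $d\leq n-1$. Since $r_d^+\leq r_{n-1}^+$, the map $\varphi_{m,X}$ is birational for all $m\geq r_{n-1}^+$. \qed

\section{Further discussion}

The extension theorem of Chen and Liu \cite[Theorem 1.5]{CL} assumes only that a general fiber is a component of the non-klt locus of a small multiple of $K_X$. Theorem \ref{ext} asks for a component of a base locus, which is what lets us restrict to the nearby fibers. We do not reprove their more general statement. It is not needed for Theorems \ref{curve}--\ref{genus}, because Lemma \ref{fib} produces components of base loci.

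The constants $K(n)$ and $L(n)$ come from an explicit recursion in $r_n$ and the function $C(n,\delta)$. The number $r_n$ enters only through Lemma \ref{degree}, which suggests the following question.

\begin{qu}
Can $K(n)$ and $L(n)$ be bounded explicitly in terms of $n$ and $r_{n-1}$ alone?
\end{qu}

\end{document}
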